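\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bfG}{\mathbf G}\newcommand{\bfT}{\mathbf T}
\newcommand{\bfU}{\mathbf U}\newcommand{\bfV}{\mathbf V}
\newcommand{\bfM}{\mathbf M}\newcommand{\bx}{\mathbf x}
\newcommand{\bG}{\mathbb G}\newcommand{\bT}{\mathbb T}
\newcommand{\bU}{\mathbb U}\newcommand{\bV}{\mathbb V}
\newcommand{\bA}{\mathbb A}\newcommand{\bH}{\mathbb H}
\newcommand{\bX}{\mathbb X}\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}\newcommand{\caO}{\mathcal O}
\newcommand{\caM}{\mathcal M}\newcommand{\fg}{\mathfrak g}
\newcommand{\oU}{\overline{\mathbb U}}\newcommand{\oV}{\overline{\mathbb V}}
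\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title[Orthogonality relations beyond Coxeter type]{Orthogonality relations for deep level Deligne--Lusztig schemes beyond Coxeter type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the orthogonality relations for a deep level Deligne--Lusztig character whenever a power of the associated braid is divisible by the longest element. This covers all Coxeter pairs, with no condition on the residue field, the parahoric subgroup, the characters or the second pair. A variant of the Deligne--Lusztig scheme satisfies the relations for every unramified maximal torus. For the original schemes, we show that the relations can fail for an elliptic torus, even in $\GL_N$.
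\end{abstract}

\maketitle

\section{Introduction}

Deep level Deligne--Lusztig schemes produce virtual representations of parahoric subgroups of $p$-adic groups. To decide when these are irreducible, and whether they depend on the choices made, one needs an analog of the orthogonality relations \cite[Thm.~6.8]{DL76}. Dudas and Ivanov \cite{DI20} proved such relations for schemes of Coxeter type and asked whether they hold in general. We extend their theorem to a much larger class of schemes, and we show that the answer is negative even for elliptic tori.

Let $k$ be a non-archimedean local field with residue field $\bF_q$ of characteristic $p$, and let $\breve k$ be its completed maximal unramified extension, with Frobenius $F$. Let $\bfG$ be a reductive $k$-group which splits over $\breve k$. Fix a point $\bx$ of its building over $k$ and an integer $r\geq 1$, and let $\bG$ be the level $r$ quotient of the parahoric group of $\bx$. A \emph{pair} $(\bfT,\bfU)$ consists of a $k$-rational $\breve k$-split maximal torus $\bfT$ whose apartment contains $\bx$, and the unipotent radical $\bfU$ of a Borel subgroup over $\breve k$ containing $\bfT$. The scheme
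\[
S_{\bfT,\bfU}=\{x\in\bG \colon x^{-1}F(x)\in F\bU\}
\]
attaches to each character $\theta$ of $T=\bT^F$ a virtual representation $R_{\bfT,\bfU}(\theta)$ of $G=\bG^F$. The relation in question is
\begin{equation}\label{eq:orth}
\langle R_{\bfT,\bfU}(\theta),R_{\bfT',\bfU'}(\theta')\rangle_G=\#W(\theta,\theta'),
\end{equation}
where $W(\theta,\theta')=\{v\in W_\bx(\bfT,\bfT')^F\colon \theta'=\theta\circ\Ad v\}$; see Section \ref{sec:groups} for the notation.

We call $(\bfT,\bfU)$ a \emph{Garside pair} if some twisted power of the positive braid attached to the relative position of $\bfU$ and $F\bfU$ is divisible by the longest element (Definition \ref{def:garside}). Coxeter pairs are Garside pairs. So are the pairs attached to elliptic elements which are convex or of minimal length, and so are some pairs with $\bfT$ not elliptic.

\begin{mainthm}\label{thm:A}
Let $(\bfT,\bfU)$ be a Garside pair and $(\bfT',\bfU')$ any pair. Then \eqref{eq:orth} holds for all $q$, $\bx$, $r$, $\theta$ and $\theta'$.
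\end{mainthm}

No hypothesis is needed if one changes the scheme. Let $\overline\bfU$ be opposite to $\bfU$, and define $R^\flat_{\bfT,\bfU}(\theta)$ by means of
\[
S^\flat_{\bfT,\bfU}=\{x\in\bG\colon x^{-1}F(x)\in\bU\oU\}.
\]

\begin{mainthm}\label{thm:B}
For all pairs and all characters,
\[
\langle R^\flat_{\bfT,\bfU}(\theta),R^\flat_{\bfT',\bfU'}(\theta')\rangle_G
=\langle R^\flat_{\bfT,\bfU}(\theta),R_{\bfT',\bfU'}(\theta')\rangle_G=\#W(\theta,\theta').
\]
\end{mainthm}

It follows that $R_{\bfT,\bfU}(\theta)$ satisfies all the relations \eqref{eq:orth} if and only if it equals $R^\flat_{\bfT,\bfU}(\theta)$. The relations are known to fail for split tori (see the introduction of \cite{Cha24}), so the natural expectation is that they hold whenever $\bfT$ is elliptic. This is false.

\begin{mainthm}\label{thm:C}
Let $d\geq31$ be a prime. There is a power $f$ of $d$ such that, in each of the following cases, some pair $(\bfT,\bfU)$ with $\bfT$ elliptic and some character $\theta$ satisfy
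\[
\langle R_{\bfT,\bfU}(\theta),R_{\bfT,\bfU}(\theta)\rangle_G>\#W(\theta,\theta).
\]
\begin{itemize}
\item[(i)] The field $k$ is arbitrary, $\bfG$ is a suitable inner form of $\GL_{3f}$, $\bx$ is a vertex and $r\geq3$.
\item[(ii)] $k=\bF_q(\!(t)\!)$ with $q\equiv1 \bmod f$, and $G=\GL_{3f}(\bF_q[t]/t^r)$ with $r>2f$.
\end{itemize}
\end{mainthm}

We compare these results with earlier work. For regular $\theta$, relation \eqref{eq:orth} is due to Lusztig \cite{Lus04}, Stasinski \cite{Sta09} and Chan--Ivanov \cite{CI21}. The theorem of \cite{DI20}, which builds on \cite{CI23}, treats two Coxeter pairs in an unramified group under a lower bound on $q$; see also \cite{INT24}. Recently Liu, Nie and Yu \cite[Cor.~1.2]{LNY26b} computed the inner product of $R_{\bfT,\bfU}(\theta)$ with itself for all $p$ and $\theta$, when $\bfT$ is elliptic and the Borel subgroup is convex. Theorem \ref{thm:A} contains this formula and the theorem of \cite{DI20}. Other modifications of $S_{\bfT,\bfU}$ are studied in \cite{CS17,Nie24,LNY26a,LNY26b}, along with inner product formulas. In contrast to $S^\flat_{\bfT,\bfU}$, those which apply to non-regular characters depend on $\theta$.

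Chan \cite{Cha24} states \eqref{eq:orth} for every elliptic $\bfT$ and \emph{every} $\bfU$, provided $p$ is not a torsion prime for the root system. Type $A$ has no torsion primes, so Theorem \ref{thm:C} contradicts that statement as it appears in the arXiv version. The proof there passes through the assertion that, for elliptic $\bfT$, the representation $R_{\bfT,\bfU}(\theta)$ does not change when $r$ increases. It is this assertion which fails in our example. For Garside pairs both statements are true (Theorem \ref{thm:A} and Corollary \ref{cor:flat}).

As in \cite{DL76,Lus04,DI20}, we compute the Euler characteristic of $\Sigma=G\backslash(S\times S')$. Instead of extending the torus action on pieces of $\Sigma$, we count points over $\bF_{q^n}$ by Shintani descent and then specialize to $n=0$. The count is the trace of a product of averaging operators. This product is nilpotent away from a small ideal of the group algebra, which we analyze using an idea of Crisp, Meir and Onn \cite{CMO17}. The same counting formula proves Theorem \ref{thm:C}: it exhibits a constituent of $R_{\bfT,\bfU}(\theta)$ which is deeper than $\theta$. We have not tried to make $f$ small, and we do not claim that the Garside condition is necessary for \eqref{eq:orth}.

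\section{Setup and preliminaries}

\subsection{Groups}\label{sec:groups}
We follow the conventions of \cite[\S2]{DI20}. Schemes over $\overline\bF_q$ are perfect, and $\varpi$ is a uniformizer of $k$. The group $\bG=\bG_r$ is the connected affine $\bF_q$-group with points $\bfG(\breve k)_{\bx,0}/\bfG(\breve k)_{\bx,(r-1)+}$. Its reductive quotient is $\bG_1$, and $\bG^1=\ker(\bG\to\bG_1)$. Subgroups $\bfT,\bfU,\dots$ of $\bfG$ give subgroups $\bT,\bU,\dots$ of $\bG$, and a superscript $1$ denotes the intersection with $\bG^1$.

Let $\mathscr U(\bfT)$ be the set of unipotent radicals of Borel subgroups containing $\bfT$. For $\bfU,\bfV\in\mathscr U(\bfT)$, the root group decompositions \cite[\S6.4]{BT72} give
\begin{equation}\label{eq:products}
\bG^1=\bU^1\bT^1\oU{}^1,\qquad \bV=(\bV\cap\bU)(\bV\cap\oU),\qquad \bV^1=(\bV\cap\bU)^1(\bV\cap\oU)^1,
\end{equation}
with uniqueness of expression. The groups $\bV$ and $\bV^1$ are perfect affine spaces. We have $\bT=\bT_{\rm red}\times\bT^1$, where $\bT_{\rm red}\cong\bT_1$ is the Teichm\"uller lift. The only element of $\bV$ centralized by $\bT_{\rm red}$ is $1$.

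Put $W_\bx(\bfT,\bfT')=\bT_1\backslash\{g\in\bG_1\colon g\bT'_1g^{-1}=\bT_1\}$. Each element $v$ of this set lifts to an element of the parahoric group which conjugates $\bfT'$ to $\bfT$. We fix such a lift and write $\dot v$ for its image in $\bG$.

\subsection{Counting points}
Fix a prime $\ell\neq p$ and put $\Lambda=\overline{\mathbb Q}_\ell$. We write $H_c^*(Z)=\sum_i(-1)^iH^i_c(Z,\Lambda)$, and a character in the subscript denotes an isotypic part.

The letter $n$ always runs through the positive multiples of a sufficiently divisible integer $n_0$. In particular, the finitely many subgroups and elements under discussion are stable under $F^n$. Let $\mathscr E$ be the ring of functions
\[
c(n)=\sum_ic_i\lambda_i^{n/n_0}\qquad(\text{a finite sum},\ c_i\in\Lambda,\ \lambda_i\in\Lambda^\times).
\]
Distinct exponentials are linearly independent, so $c\mapsto c(0):=\sum_ic_i$ is a well-defined ring homomorphism. If a finite group acts on $Z$, commuting with $F^{n_0}$, and $\chi$ is a character of it, then $n\mapsto\tr(F^n,H_c^*(Z)_\chi)$ lies in $\mathscr E$. Its value at $0$ is $\dim H_c^*(Z)_\chi$.

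Put $\Gamma=\bG^{F^n}$ and $\Gamma^1=(\bG^1)^{F^n}$. For a subscheme $\bX$ of a group, let $e_\bX$ be the average of the elements of $\bX^{F^n}$ in the group algebra. Let $\bA$ be a connected $\bF_q$-group, and let $\chi$ be a character of $\bA^F$ given by an $\bF_q$-homomorphism $\rho\colon\bA\to\bA'$ to a commutative group and a character $\chi'$ of $\bA'^F$. Put $\Nm(a)=aF(a)\cdots F^{n-1}(a)$ and
\[
\chi_n=\chi'\circ\Nm\circ\rho,\qquad e_\chi=|\bA^{F^n}|^{-1}\sum_{a\in\bA^{F^n}}\chi_n(a)^{-1}a .
\]
Then $e_\chi$ is an idempotent fixed by $F$.

Let $\bG\times\bG$ act on $\bG$ by $(a,b)\cdot y=ayb^{-1}$. The following is a form of Shintani descent; compare \cite{DM85}.

\begin{lm}\label{lm:shintani}
Let $\bA\subseteq\bG\times\bG$ be a closed connected $F$-stable subgroup, and let $\chi$ be as above. Let $\bX\subseteq\bG\times\bG$ be a subscheme stable under conjugation by $\bA$. Let $\bA^F$ act on
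\[
Z=\{(x,y)\in\bX\times\bG\colon x\cdot F(y)=y\}
\]
by $a(x,y)=(axa^{-1},a\cdot y)$. Then
\[
\tr(F^n,H_c^*(Z)_\chi)=|\bX^{F^n}|\,\tr\big(\varphi\mapsto e_\chi e_\bX\cdot F(\varphi),\ \Lambda[\Gamma]\big).
\]
\end{lm}

\begin{proof}
By the trace formula, the left hand side is
\[
|\bA^F|^{-1}\sum_{a\in\bA^F}\chi(a)^{-1}\,\#\{z\in Z\colon F^n(z)=az\}.
\]
For $b\in\bA$ put $a=F^n(b)b^{-1}$ and $c=b^{-1}F(b)$. Then $a\in\bA^F$ if and only if $c\in\bA^{F^n}$, and in this case $\chi(a)=\chi_n(c)$. Writing $z=b(x,y)$, we identify the solutions of $F^n(z)=az$ in $Z$ with the pairs $(x,y)\in\bX^{F^n}\times\Gamma$ such that $xc\cdot F(y)=y$. By Lang's theorem, each $a$ comes from $|\bA^{F^n}|$ elements $b$, and each $c$ from $|\bA^F|$ elements $b$. So the average over $a$ equals the average over $c$, which is the right hand side.
\end{proof}

\begin{lm}\label{lm:coefficient}
Let each of $\bA_1,\dots,\bA_s$ be of the form $\bV$ or $\bV^1$ with $\bfV\in\mathscr U(\bfT)$. Let $\omega\in\bG$ normalize $\bT$, and let $\theta$ be a character of $T$. Let $c(n)$ be $|\bT^{F^n}|$ times the coefficient of $\omega$ in $e_\theta e_{\bA_1}\cdots e_{\bA_s}$. Then $c\in\mathscr E$. Moreover $c(0)=1$ if $\omega\in\bT$, and $c(0)=0$ otherwise.
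\end{lm}

\begin{proof}
Let $T$ act by translation on the first coordinate of the affine scheme
\[
Z=\{(t,a_1,\dots,a_s)\in\bT\times\textstyle\prod_i\bA_i\colon t^{-1}F(t)\,a_1\cdots a_s=\omega\}.
\]
Since $t^{-1}F^n(t)=\Nm(t^{-1}F(t))$, the trace formula gives
\[
\tr(F^n,H_c^*(Z)_\theta)=q^{n\sum_i\dim\bA_i}\,c(n).
\]
Hence $c\in\mathscr E$ and $c(0)=\dim H^*_c(Z)_\theta$. Let $\mathbb S$ be the identity component of
\[
\{(y,y')\in\bT_{\rm red}\times\bT_{\rm red}\colon y'^{-1}F(y')=y^{-1}\omega y\omega^{-1}\}.
\]
This torus surjects onto the first factor. It acts on $Z$ by $(t,a_i)\mapsto(ty',ya_iy^{-1})$, and the action commutes with $T$. Thus $H^*_c(Z)=H_c^*(Z^{\mathbb S})$ as virtual $T$-modules \cite[10.15]{DM91}. At a fixed point all $a_i$ equal $1$, so there is no fixed point unless $\omega\in\bT$. If $\omega\in\bT$, then $\mathbb S=\bT_{\rm red}\times1$ and $Z^{\mathbb S}$ is a single free $T$-orbit.
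\end{proof}

\section{Deep level Deligne--Lusztig induction}

\subsection{The two schemes}
Let $\bX$ be $F\bU$ or $\bU\oU\cong\bU\times\oU$, and let $S=\{x\in\bG\colon x^{-1}F(x)\in\bX\}$. The group $G\times T$ acts on $S$ by $x\mapsto gxt$. The virtual $G$-module $H_c^*(S)_\theta$ is $R_{\bfT,\bfU}(\theta)$ in the first case and $R^\flat_{\bfT,\bfU}(\theta)$ in the second. For $\bX=F\bU$ the next lemma is in \cite[\S3]{Cha24}.

\begin{lm}\label{lm:level}
Let $r'\leq r$ and suppose that $\theta$ factors through $\bT_{r'}^F$. The invariants of $\ker(\bG_r^F\to\bG_{r'}^F)$ in $H_c^*(S_r)_\theta$ are $H_c^*(S_{r'})_\theta$.
\end{lm}

\begin{proof}
By Lang's theorem, the quotient of $S_r$ by this kernel is $S_{r'}\times_{\bX_{r'}}\bX_r$. Its projection to $S_{r'}$ is an equivariant fibration in affine spaces.
\end{proof}

\subsection{Garside pairs}
Let $(\bfT,\bfU)$ be a pair, $W$ the Weyl group of $\bfT$ in $\bfG$ over $\breve k$, and $\Phi^+$ the set of roots of $\bfU$. Write $F\bfU={}^w\bfU$ with $w\in W$. Then $F$ acts on the roots as $w\sigma$, where $\sigma$ preserves $\Phi^+$. For $y\in W$ let $\underline y$ be its lift to the positive braid monoid, and let $w_0$ be the longest element.

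\begin{Def}\label{def:garside}
We say that $(\bfT,\bfU)$ is a \emph{Garside pair} if, for some $j\geq 1$, the braid $\beta_j(w)=\underline w\,\sigma(\underline w)\cdots\sigma^{j-1}(\underline w)$ is left divisible by $\underline{w_0}$.
\end{Def}

For example, every pair with $w=w_0$ is a Garside pair, although $\bfT$ need not be elliptic.

If $\bfT$ is elliptic, then $\nu(\alpha)=\min\{i\geq1\colon\alpha\notin F^i\Phi^+\}$ is finite for all $\alpha\in\Phi^+$. The pair is called \emph{convex} \cite{NTY24,LNY26b} if $\nu(\alpha+\beta)\leq\max(\nu(\alpha),\nu(\beta))$ whenever $\alpha,\beta,\alpha+\beta\in\Phi^+$, and the same holds with $F^{-1}$ in place of $F$.

\begin{prop}
Suppose $\bfT$ is elliptic. Then $(\bfT,\bfU)$ is a Garside pair in each of the following cases:
\begin{itemize}
\item[(i)] $w\sigma$ has minimal length in its $W$-conjugacy class, as is the case for a Coxeter pair;
\item[(ii)] the pair is convex.
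\end{itemize}
In particular, every elliptic $\bfT$ belongs to a Garside pair.
\end{prop}

\begin{proof}
(i) We use two facts, for which see \cite[\S\S4--5]{HN12}. First, the class contains an element $w'\sigma$ of minimal length such that, for $j$ its order, $\beta_j(w')$ is a product of positive powers of the longest elements of a decreasing sequence of standard parabolic subgroups. By ellipticity every simple reflection occurs in $\beta_j(w')$. So the first of these subgroups is $W$, and $\underline{w_0}$ divides $\beta_j(w')$.

Second, any two elements of minimal length in an elliptic class are related by a sequence of cyclic shifts $ab\leftrightarrow b\sigma(a)$, in which the lengths add. We have $\beta_{j+1}(b\sigma(a))=\underline b\,\sigma(\beta_j(ab))\,\sigma^{j+1}(\underline a)$, and similarly in the other direction. The left and right multiples of $\underline{w_0}$ coincide, so cyclic shifts preserve the Garside condition.

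(ii) The set $I_j=\{\alpha\in\Phi^+\colon\nu(\alpha)\leq j\}$ is closed under addition of roots, by convexity. So is its complement $\bigcap_{i=0}^jF^i\Phi^+$ in $\Phi^+$. Hence $I_j$ is the inversion set $\Phi^+\smallsetminus y_j\Phi^+$ of some $y_j\in W$, with $y_1=w$. We have $I_{j+1}=I_1\sqcup(\Phi^+\cap FI_j)$. Therefore $\underline{y_{j+1}}=\underline w\,\underline{y'}$, where the inversion set of $y'$ is contained in $\sigma(I_j)$. This means that $\underline{y'}$ left divides $\sigma(\underline{y_j})$. By induction $\underline{y_j}$ left divides $\beta_j(w)$, and $y_j=w_0$ for large $j$.
\end{proof}

\section{Averaging operators}

In this section $\bfT$ and $n$ are fixed. We say that a vector is fixed by a subgroup of $\bG$ if it is fixed by its $F^n$-rational points.

Let $\bfU_1,\bfU_2,\bfU_3\in\mathscr U(\bfT)$, with $\bfU_2$ on a minimal gallery from $\bfU_1$ to $\bfU_3$. Then $\bU_2\cap\oU_1\subseteq\bU_3$, so \eqref{eq:products} gives
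\begin{equation}\label{eq:braid}
e_{\bU_1}e_{\bU_2}e_{\bU_3}=e_{\bU_1}e_{\bU_3},\qquad e_{\bU_1^1}e_{\bU_2^1}e_{\bU_3^1}=e_{\bU_1^1}e_{\bU_3^1}.
\end{equation}
The positive braid monoid is presented by the relations $\underline y\,\underline{y'}=\underline{yy'}$ for products in which the lengths add. Hence a product $e_{\bU_0}e_{\bU_1}\cdots e_{\bU_j}$ depends only on $\bfU_0$ and on the braid formed by the successive relative positions. For a Garside pair and large $j$ we obtain
\begin{equation}\label{eq:garside}
e_\bU e_{F\bU}\cdots e_{F^j\bU}\in e_\bU e_{\oU}\,\Lambda[\Gamma].
\end{equation}

\subsection{Principal representations of $\Gamma^1$}
Call an irreducible representation $\pi$ of $\Gamma^1$ \emph{principal} if $\pi^{\bU^1}\neq0$ and $\pi^{\oU{}^1}\neq0$ for some $\bfU\in\mathscr U(\bfT)$. We regard $\End(\pi)$ as a block of $\Lambda[\Gamma^1]$. The next lemma follows the approach of \cite{CMO17} to the principal series of $\GL_N$ over finite rings.

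\begin{lm}\label{lm:principal}
Let $\pi$ be principal. For all $\bfU,\bfV\in\mathscr U(\bfT)$, the space $\pi^{\bU^1}$ is a line and $e_{\bV^1}\colon\pi^{\bU^1}\to\pi^{\bV^1}$ is bijective.
\end{lm}

\begin{proof}
First take $\bfU$ as in the definition. By \eqref{eq:products},
\[
e_{\oU{}^1}\Lambda[\Gamma^1]e_{\bU^1}=e_{\oU{}^1}e_{\bU^1}\Lambda[(\bT^1)^{F^n}].
\]
The left hand side contains $\Hom(\pi^{\bU^1},\pi^{\oU{}^1})$, so $e_{\oU{}^1}e_{\bU^1}$ is non-zero on $\pi$. On the right hand side, each character of $(\bT^1)^{F^n}$ has multiplicity at most one for right multiplication. Hence $\dim\pi^{\oU{}^1}=1$, and by symmetry $\dim\pi^{\bU^1}=1$.

For any $\bfV$ we have $e_{\oU{}^1}e_{\bV^1}e_{\bU^1}=e_{\oU{}^1}e_{\bU^1}$ by \eqref{eq:braid}. Thus $e_{\bV^1}$ is non-zero on $\pi^{\bU^1}$. In particular $\pi^{\bV^1}\neq0$ for all $\bfV$, so the argument applies to every $\bfU$.
\end{proof}

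\begin{lm}\label{lm:conjugate}
Let $\bfU,\bfV\in\mathscr U(\bfT)$, and let $\pi$ be a $\Gamma$-conjugate of a principal representation, with $\pi^{\bU^1}\neq0$ and $\pi^{\bV^1}\neq0$. Then some conjugate of $\pi$ under $(\bU\cap\bV)^{F^n}$ is principal.
\end{lm}

\begin{proof}
By the Bruhat decomposition of $\bG_1$ and \eqref{eq:products}, every element of $\Gamma$ is a product $a\bar ay$ of $F^n$-fixed elements, with $a\in\bU$, $\bar a\in\oU$ and $y\in\dot v\bT\bG^1$ for some $v\in W_\bx(\bfT,\bfT)$. Conjugation by $y$ preserves the set of principal representations. So $\pi={}^{a\bar a}\pi_0$ with $\pi_0$ principal. The representation $\pi_1={}^{\bar a}\pi_0={}^{a^{-1}}\pi$ has non-zero fixed vectors under $\oU{}^1$ by the first expression, and under $\bU^1$ by the second. It is therefore principal.

Now write $a=a_1a_2$ with $a_1\in\bU\cap\bV$ and $a_2\in\bU\cap\oV$. In the same way, ${}^{a_2}\pi_1={}^{a_1^{-1}}\pi$ has non-zero fixed vectors under $\oV{}^1$ and under $\bV^1$. So it is principal.
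\end{proof}

\subsection{An ideal of $\Lambda[\Gamma]$}
Let $z\in\Lambda[\Gamma^1]$ be the sum of the central idempotents of those irreducible representations which are $\Gamma$-conjugate to a principal one. It is central in $\Lambda[\Gamma]$ and fixed by $F$. By definition $e_{\bU^1}e_{\oU{}^1}$ kills every non-principal irreducible representation. Hence
\begin{equation}\label{eq:ideal}
e_\bU e_{\oU}=e_\bU e_{\bU^1}e_{\oU{}^1}e_{\oU}\in z\Lambda[\Gamma].
\end{equation}

\begin{prop}\label{prop:cell}
Let $\bfU,\bfV\in\mathscr U(\bfT)$. Then
\[
e_\bU\, z\Lambda[\Gamma^1]\,e_\bV=\Lambda[(\bT^1)^{F^n}]\;e_\bU e_{\oU{}^1}e_\bV .
\]
\end{prop}

\begin{proof}
The inclusion $\supseteq$ holds because $e_{\bU^1}e_{\oU{}^1}\in z\Lambda[\Gamma^1]$. The left hand side is the sum of the spaces $e_\bU\End(\pi)e_\bV$, for $\pi$ as in Lemma \ref{lm:conjugate}. Such a space does not change if we conjugate $\pi$ by $(\bU\cap\bV)^{F^n}$, so we may assume that $\pi$ is principal.

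Let $\chi$ be the character by which $(\bT^1)^{F^n}$ acts on the line $\pi^{\bU^1}$, and let $\varepsilon$ be its idempotent. By \eqref{eq:products}, the space $\varepsilon e_{\bU^1}\Lambda[\Gamma^1]e_{\oU{}^1}$ is spanned by $\varepsilon e_{\bU^1}e_{\oU{}^1}$. It meets $\End(\pi)$ non-trivially, so this element lies in $\End(\pi)$. By Lemma \ref{lm:principal}, the line $e_{\bU^1}\End(\pi)e_{\bV^1}$ is then spanned by $\varepsilon e_{\bU^1}e_{\oU{}^1}e_{\bV^1}$.
\end{proof}

\section{Cohomology of $\Sigma$}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Let either $\bX=\bU\oU$, or $\bX=F\bU$ with $(\bfT,\bfU)$ a Garside pair. Let $\bX'$ be $F\bU'$ or $\bU'\oU{}'$. Let $S,S'$ be the corresponding schemes. As in \cite[6.6]{DL76}, the map $(g,g')\mapsto(g^{-1}F(g),g'^{-1}F(g'),g^{-1}g')$ identifies $G\backslash(S\times S')$ with
\[
\Sigma=\{(x,x',y)\in\bX\times\bX'\times\bG\colon xF(y)x'^{-1}=y\}.
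\]
Let $T\times T'$ act on $\Sigma$ as in Lemma \ref{lm:shintani}. By the K\"unneth formula, the inner product to be computed is $\dim H_c^*(\Sigma)_{\theta\otimes\theta'^{-1}}$. Consider the operator
\[
\Theta(\varphi)=e_\theta\,e_\bX\,F(\varphi)\,e_{\bX'^{-1}}\,e_{\theta'}
\]
on $\Lambda[\Gamma]$. The number of $F^n$-fixed points of $\bX\times\bX'$ is a fixed power of $q^n$. So Lemma \ref{lm:shintani} shows that $c(n)=\tr\Theta$ lies in $\mathscr E$, and that the inner product is $c(0)$.

\smallskip
\emph{Step 1: restriction to the ideal.} The operator $\Theta$ commutes with multiplication by $z$. For large $j$ we have $e_\bX e_{F\bX}\cdots e_{F^j\bX}\in z\Lambda[\Gamma]$, by \eqref{eq:garside} and \eqref{eq:ideal}. Hence $\Theta$ is nilpotent on $(1-z)\Lambda[\Gamma]$.

Put $\bV=F\bU$ if $\bX=F\bU$, and $\bV=\bU$ otherwise. Define $\bV'$ in the same way. The image of $\Theta$ lies in $e_\theta e_\bV\Lambda[\Gamma]e_{\bV'}e_{\theta'}$. Therefore $c(n)$ is the trace of $\Theta$ on
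\[
\mathcal H=e_\theta e_\bV\,z\Lambda[\Gamma]\,e_{\bV'}e_{\theta'}.
\]

\emph{Step 2: decomposition into cells.} The Bruhat decomposition of $\bG_1$ gives
\[
\mathcal H=\bigoplus_{v\in W_\bx(\bfT,\bfT')}\mathcal H_v,\qquad \mathcal H_v=e_\theta e_\bV\,z\Lambda[\Gamma^1]\,\dot v\,e_{\bV'}e_{\theta'},
\]
and the elements of $\mathcal H_v$ are supported on the cell $\bV\bT\bG^1\dot v\bV'$. Let $\mathcal W$ be the set of $v$ with $\theta'_n=\theta_n\circ\Ad v$. Since the norm maps are surjective, $\mathcal W$ does not depend on $n$, and $\mathcal W^F=W(\theta,\theta')$. It is stable under $F$, because $\theta_n$ and $\theta_n'$ are.

Apply Proposition \ref{prop:cell} to $\bV$ and $\dot v\bV'\dot v^{-1}$. All the idempotents occurring there commute with $\bT^{F^n}$. We find that $\mathcal H_v=0$ for $v\notin\mathcal W$, and that for $v\in\mathcal W$ the space $\mathcal H_v$ is spanned by
\[
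\varphi_v=e_\theta\,e_\bV\,e_{\oV{}^1}\,e_{\dot v\bV'\dot v^{-1}}\,\dot v .
\]
Thus $c(n)=\sum_{v\in\mathcal W}c_v(n)$, where $c_v(n)\varphi_v$ is the component of $\Theta(\varphi_v)$ in $\mathcal H_v$. (We put $c_v(n)=0$ if $\varphi_v=0$.)

\smallskip
\emph{Step 3: the value at $0$.} Let $a_v(n)$ and $b_v(n)$ be $|\bT^{F^n}|$ times the coefficient of $\dot v$ in $\Theta(\varphi_v)$ and in $\varphi_v$ respectively. The cells are disjoint, so $a_v=c_vb_v$.

Move $F(\dot v)$ to the right in $\Theta(\varphi_v)$. Since $F(v)\in\mathcal W$, we obtain an expression $e_\theta e_{\bA_1}\cdots e_{\bA_s}F(\dot v)$, with $\bA_i$ as in Lemma \ref{lm:coefficient}. Apply that lemma with $\omega=\dot vF(\dot v)^{-1}$ for $a_v$, and with $\omega=1$ for $b_v$. It shows that $a_v,b_v\in\mathscr E$ and
\[
b_v(0)=1,\qquad a_v(0)=\begin{cases}1&\text{if }F(v)=v,\\0&\text{otherwise.}\end{cases}
\]
The identity $c\prod_vb_v=\sum_va_v\prod_{v'\neq v}b_{v'}$ holds in $\mathscr E$. Evaluating it at $0$ gives $c(0)=\#\mathcal W^F$.
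\end{proof}

\begin{cor}\label{cor:flat}
The representation $R^\flat_\bfT(\theta):=R^\flat_{\bfT,\bfU}(\theta)$ is independent of $\bfU$. Up to inflation, it does not change when $r$ increases. For every pair,
\[
\|R_{\bfT,\bfU}(\theta)\|^2=\#W(\theta,\theta)+\|R_{\bfT,\bfU}(\theta)-R^\flat_\bfT(\theta)\|^2 ,
\]
where $\|R\|^2=\langle R,R\rangle_G$. For a Garside pair, $R_{\bfT,\bfU}(\theta)=R^\flat_\bfT(\theta)$.
\end{cor}

\begin{proof}
By Lemma \ref{lm:level}, the representation $R^\flat_{\bfT,\bfU}(\theta)$ at a lower level is an orthogonal projection of the one at level $r$. Both have the same norm by Theorem \ref{thm:B}, so they are equal. The other assertions follow by expanding the squared norm of the relevant difference, using Theorems \ref{thm:A} and \ref{thm:B}.
\end{proof}

\section{A counterexample for elliptic tori}

We prove Theorem \ref{thm:C} by computing the multiplicity in $R_{\bfT,\bfU}(\theta)$ of one character of a $p$-subgroup. This multiplicity will count certain sequences of flags along a gallery. We arrange that there is only one such sequence. It runs through three distinct points of a projective line and returns to its start. As this takes an odd number of steps, it contributes a reflection to the Weyl group element. Two such loops make the torus elliptic.

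\subsection{A gallery with a single path}\label{sec:gallery}
Fix a prime $d\geq31$. Let $\kappa$ be a field, let $\epsilon_1,\epsilon_2,\epsilon_3$ be the standard basis of $\kappa^3$, and put
\[
A_2=E_{12},\qquad A_3=E_{12}+E_{13},\qquad A_4=E_{23},\qquad A_5=E_{23}+E_{13},
\]
where the $E_{ij}$ are the matrix units. We call the elements of $\bZ/d$ \emph{sites}.

A \emph{chamber} is a total order on symbols $L_a$, $a\in\bZ/3d$. The site of $L_a$ is $a \bmod d$. If we rename the $i$-th smallest symbol of site $j$ as $(i,j)$, we get a total order on $\{1,2,3\}\times\bZ/d$, called the \emph{type} of the chamber. A chamber is determined by its type and its restrictions to the sites. A \emph{gallery} is a sequence of chambers in which neighbors are equal or differ by exchanging two consecutive symbols.

A \emph{state} $\xi$ is a family of complete flags $0=\xi_{0,j}\subset\xi_{1,j}\subset\xi_{2,j}\subset\xi_{3,j}=\kappa^3$, indexed by the sites. It is \emph{admissible} for a type, or for a chamber of that type, if for all $i,j$ and $2\leq s\leq5$,
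\begin{equation}\label{eq:admissible}
A_s\,\xi_{i,j}\subseteq\xi_{i',j-s},\qquad\text{where } i'=\#\{a\colon(a,j-s)<(i,j)\}.
\end{equation}
A \emph{path} along a gallery $C_0,\dots,C_m$ is a sequence of states $\xi^0,\dots,\xi^m$, with $\xi^b$ admissible for $C_b$, which obeys the following rule. If the step from $C_{b-1}$ to $C_b$ exchanges the symbols $(i,j)$ and $(i+1,j)$ of one site, then $\xi^{b-1}$ and $\xi^b$ differ in the component $(i,j)$ and in no other. For all other steps, $\xi^{b-1}=\xi^b$.

The \emph{standard state} has $\xi_{1,j}=\langle\epsilon_1\rangle$ and $\xi_{2,j}=\langle\epsilon_1,\epsilon_2\rangle$ for all $j$.

\begin{lm}\label{lm:gallery}
There is a gallery $C_0,\dots,C_m$, with $m$ a power of $d$, such that:
\begin{itemize}
\item[(i)] the substitution $L_a\mapsto L_{a-1}$ carries $C_m$ to $C_0$;
\item[(ii)] over every field there is exactly one path along it. This path begins and ends at the standard state, and its states come from flags in $\bZ^3$ which do not depend on the field.
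\end{itemize}
\end{lm}

\begin{proof}
For a state $\xi$, let $\prec$ be the transitive relation generated by $(i,j)\prec(i+1,j)$ and by $(i',j-s)\prec(i,j)$, where $i'$ is minimal with $0\neq A_s\xi_{i,j}\subseteq\xi_{i',j-s}$. The types for which $\xi$ is admissible are the linear extensions of $\prec$. Any two of them are connected, through linear extensions, by exchanges of consecutive symbols of different sites. A \emph{tour} for $\xi$ is a gallery of such exchanges which visits all these types and no others. Every path is constant along a tour.

For $i=1,2$, let $\mathcal L_i$ be the projective line of states which are standard outside the component $(i,0)$. Let $\tau_i$ be a type in which the first coordinate is non-decreasing and in which $(i,0)$ and $(i+1,0)$ are consecutive. The matrices $A_s$ are strictly upper triangular, so all states of $\mathcal L_i$ are admissible for $\tau_i$. Define
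\[
\eta^4,\eta^5\in\mathcal L_1\ \text{ by }\ \eta^s_{1,0}=\im A_s,\qquad
\eta^2,\eta^3\in\mathcal L_2\ \text{ by }\ \eta^s_{2,0}=\ker A_s .
\]
Over every field these four states and the standard state are distinct, and their relations $\prec$ do not depend on the field. We claim that the tours detect them.

(a) \emph{A state $\xi$ which is admissible along a tour for the standard state is standard.} For the standard state, $(1,j)$ is minimal. So some type in the tour begins with $(1,j)$, and $\xi_{1,j}\subseteq\bigcap_s\ker A_s=\langle\epsilon_1\rangle$. The elements below $(2,j)$ are $(1,j)$, $(1,j-2)$ and $(1,j-3)$. So some type has $(2,j)<(1,j-4)$, and $\xi_{2,j}\subseteq\ker A_4=\langle\epsilon_1,\epsilon_2\rangle$.

(b) \emph{For $s\in\{4,5\}$, a state $\xi\in\mathcal L_1$ which is admissible along a tour for $\eta^s$ equals $\eta^s$.} Let $\{s,s'\}=\{4,5\}$. For $\eta^s$, the generating relations put below $(3,s)$ the elements $(2,s)$ and $(2,s-s')$, and some elements $(1,j)$. Only elements with first coordinate $1$ lie below an element $(1,j)$, or below an element $(2,j)$ with $j\notin\{2,3\}$. As $s$ and $s-s'=\pm1$ are not in $\{0,2,3\}$, we get $(2,0)\not\prec(3,s)$. So some type has $(3,s)<(2,0)$, which forces $\im A_s\subseteq\xi_{1,0}$.

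(c) \emph{For $s\in\{2,3\}$, a state $\xi\in\mathcal L_2$ which is admissible along a tour for $\eta^s$ equals $\eta^s$.} Let $\{s,s'\}=\{2,3\}$. For $\eta^s$, the elements below $(2,0)$ are $(1,0)$, $(1,-s')$, $(2,-4)$, $(2,-5)$ and $(1,-j)$ for $4\leq j\leq8$. So some type has $(2,0)<(1,-s)$, which forces $\xi_{2,0}\subseteq\ker A_s$.

Now let $C_0$ have type $\tau_1$, with $L_j<L_{j+d}<L_{j+2d}$ for $0\leq j<d$. Perform successive tours for the states
\[
\text{standard},\ \eta^4,\ \eta^5,\ \text{standard},\ \eta^2,\ \eta^3,\ \text{standard}.
\]
Let each of the first three tours end at the type $\tau_1$, and follow it by the exchange of $(1,0)$ and $(2,0)$. Let each of the next three end at $\tau_2$, and follow it by the exchange of $(2,0)$ and $(3,0)$. These six exchanges do not alter the type. By (a)--(c), the displayed states form the only path.

At the end, site $0$ is ordered as $L_d<L_{2d}<L_0$, and the other sites are ordered as in $C_0$. These are the restrictions to the sites of the image $C'$ of $C_0$ under $L_a\mapsto L_{a+1}$. The standard state is admissible for $C'$, so we may let the last tour end at $C'$. Finally, we repeat the last chamber until $m$ is a power of $d$.
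\end{proof}

\subsection{The group, the pair and the character}\label{sec:data}
Put $f=dm$. Let $V$ be the $\breve k$-vector space with basis $\epsilon_{i,j}$, where $1\leq i\leq3$ and $0\leq j<f$. Extend the notation to $j\in\bZ$ by $\epsilon_{i,j+f}=\varpi\epsilon_{i,j}$. For $j\in\bZ/f$ put $V_j=\langle\epsilon_{1,j},\epsilon_{2,j},\epsilon_{3,j}\rangle$, and define $\Pi\in\GL(V)$ by $\Pi\epsilon_{i,j}=\epsilon_{i,j+1}$. Let ${\rm Fr}$ be the Frobenius acting on coordinates. The formula $F(g)=\Pi^{-1}{\rm Fr}(g)\Pi$ defines an inner form $\bfG$ of $\GL_{3f}$, with $\bfG(k)=\GL_3(D)$ for a division algebra $D$ of index $f$.

Let $\bx$ be given by the valuation on $V$ for which the basis is orthogonal and $\epsilon_{i,j}$ has valuation $j/f$. Let $\fg_s$ (resp.\ $\fg_{s+}$) be the lattice of endomorphisms of valuation $\geq s$ (resp.\ $>s$). The parahoric group is $K=\fg_0^\times$, with filtration $K_s=1+\fg_s$. The quotient $K/K_{0+}$ is a product of copies of $\GL_3$, one for each $V_j$. We write $x\mapsto\bar x$ for the projection to it.

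The subgroup $\bfM=\prod_j\GL(V_j)$ is $k$-rational, with $\bfM(k)=\GL_3(k_f)$. Here $k_f$ is the unramified extension of degree $f$. Let $\bfT\subseteq\bfM$ be the elliptic torus defined by an embedding $\caO_{k_{3f}}\subseteq M_3(\caO_{k_f})$. Its eigenlines are orthogonal, so its apartment contains $\bx$. They are permuted cyclically by $F$, and we number them as $L_a\subseteq V_a$, $a\in\bZ/3f$, with $F(L_a)=L_{a-1}$.

Borel subgroups $B\supseteq\bfT$ correspond to total orders on the $L_a$, the smallest line being the first step of the flag. We write $U_B$ for the unipotent radical. We use the terminology of Section \ref{sec:gallery}, now with sites in $\bZ/f$ and with $j-ms$ in place of $j-s$ in \eqref{eq:admissible}. For $0\leq c<m$, the sites $c+mj$ and the lines $L_{c+ma}$ form a copy of the configuration of Section \ref{sec:gallery}, which we call \emph{block} $c$. Admissibility is a separate condition on each block.

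Let $B_*$ be the order in which block $0$ comes first, then block $1$, and so on, and in which block $c$ is ordered by $C_{m-c}$. Define $\bfU$ by $F\bfU=U_{B_*}$. By Lemma \ref{lm:gallery}(i), block $c$ is ordered by $C_{m-c-1}$ in $FB_*$, and block $m-1$ comes first there. Let $\mathcal C$ be a gallery from $FB_*$ to $B_*$ which performs the required exchange, if any, in each block, and then moves block $m-1$ past the others. No two symbols are exchanged twice, so $\mathcal C$ is minimal.

\begin{lm}\label{lm:closed}
Over $\bF_{q^n}$ there is exactly one path along $\mathcal C$ whose first state is the image under $F$ of its last state. It comes from flags in $\bZ^3$, and these form a path along $\mathcal C$ over every field.
\end{lm}

\begin{proof}
The state does not change while the blocks are moved past each other. So such a path is determined by its last state; let $\xi^{m-c}$ be the component of that state in block $c$. Let $\xi^0$ be $\xi^m$ with the sites shifted by $-1$. The first state then has the component ${\rm Fr}(\xi^{m-c-1})$ in block $c$. Thus the condition is that $({\rm Fr}(\xi^{b-1}),\xi^b)$ is a path along $(C_{b-1},C_b)$ for $1\leq b\leq m$. Equivalently, $({\rm Fr}^{m-b}\xi^b)_{0\leq b\leq m}$ is a path along $C_0,\dots,C_m$. Now apply Lemma \ref{lm:gallery}(ii).
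\end{proof}

Choose $\gamma\in\caO_{k_f}$ whose residue class generates $\bF_{q^f}$ over $\bF_q$. As a central element of $\bfM$, it acts on the spaces $V_j$ by scalars which are pairwise distinct modulo $\varpi$. The diagonal blocks of any $a\in\fg_{0+}$ are divisible by $\varpi$, so we can define
\[
\lambda\colon K_{0+}\to\overline\bF_q,\qquad \lambda(1+a)=\varpi^{-1}\tr(\gamma a)\bmod\varpi .
\]
This map commutes with $F$, factors through $K_{0+}/K_{1+}$, and is invariant under conjugation by $\bfM\cap K$. It is a homomorphism on each $B\cap K_{0+}$, where it depends only on the diagonal part. It is also a homomorphism on $J=K_{1/2}$, since $f$ is odd and hence $\fg_{1/2}=\fg_{1/2+}$.

Fix a non-trivial character $\Psi$ of $\bF_q$. Let $\theta$ be the character of $T$ which is trivial on $\bT_{\rm red}^F$ and equals $\Psi\circ\lambda$ on $(\bT^1)^F$. It factors through level $2$.

Let the matrices $A_s$ act on the first index of $\epsilon_{i,j}$, and put
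\[
Y=\sum_{s=2}^5A_s\Pi^{-ms},\qquad u=1+Y\in\bfG(k),\qquad \delta=5/d .
\]
As $Y^3=0$, we have $u\in\fg_{-\delta}$ and $u^{-1}\in\fg_{-2\delta}$. So conjugation by $u^{\pm1}$ maps $\fg_s$ into $\fg_{s-3\delta}$, and $3\delta<1/2$. In particular, the group $H=uJu^{-1}$ satisfies $K_1\subseteq H\subseteq K_{0+}$, and the homomorphism $h\mapsto\lambda(u^{-1}hu)$ on $H$ is trivial on $K_2$. From now on $r\geq3$. The image $\bH$ of $H$ in $\bG$ is connected and $F$-stable, and
\[
\psi(h)=\Psi(\lambda(u^{-1}hu))
\]
is a character of $\bH^F$.

\begin{lm}\label{lm:deep}
The character $\psi$ is non-trivial on $K_{1+}^F$.
\end{lm}

\begin{proof}
The vector $(u\gamma u^{-1}-\gamma)\epsilon_{2,0}$ is a combination of $\epsilon_{1,-2m}$ and $\epsilon_{1,-3m}$ with unit coefficients. Hence $\varpi^{-1}u\gamma u^{-1}\notin\fg_{-1}$. For the trace pairing modulo $\varpi$, the annihilator of $\fg_{s+}$ is $\fg_{-s}$. So $a\mapsto\varpi^{-1}\tr(u\gamma u^{-1}a)\bmod\varpi$ is non-zero on $\fg_{1+}$. This lattice is spanned by $\fg_{1+}^F$, so the map sends $\fg_{1+}^F$ onto $\bF_q$.
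\end{proof}

\subsection{The multiplicity of $\psi$}
Let $n$ be divisible by $3f$. In this subsection $V,\fg_s,K,J,H,B,U_B$ denote $k_n$-points, and states are taken over $\bF_{q^n}$. We extend $\theta_n$ to $B\cap K$, trivially on $U_B\cap K$. Put $K^\circ=\prod_j\SL_3(\caO_{k_n})\subseteq\bfM$. The character $\theta_n$ is trivial on $B\cap K^\circ$. For $g\in K^\circ$ we write $u_g=g^{-1}ug$. Each $B$ defines a flag in each $V_j$, and by reduction a state $\xi_B$.

Call $x\in\Pi^\bZ K$ \emph{relevant} for $B$ if $\psi_n(h)=\theta_n(x^{-1}hx)$ for all $h\in H\cap xBx^{-1}$. For $x\in K$, this holds exactly when $e_\psi xe_\theta e_{\bU_B}\neq0$.

\begin{lm}\label{lm:support}
Let $x\in\Pi^aK$ be relevant for $B$, where $0\leq a<f$. Then $a=0$. The state $\bar x\xi_B$ is admissible for $B$, and it determines the double coset $Hx(B\cap K)$.
\end{lm}

\begin{proof}
\emph{Step 1: $u^{-1}x\in JK^\circ B$.} This is the usual intertwining argument for generic characters, which goes back to Howe. Put $y=u^{-1}x$, and let $\mathfrak b\supseteq\mathfrak u$ be the Lie algebras of $B\supseteq U_B$. Apply the definition of relevance to $u(1+b)u^{-1}$, where $b$ runs through the $\caO_{k_n}$-module $\fg_{1/2}\cap y\mathfrak by^{-1}$. We get
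\[
\varpi^{-1}\tr\big((\gamma-y\gamma y^{-1})b\big)\equiv0\bmod\varpi
\]
for all such $b$. By duality there is an element $\gamma'\in y(\gamma+\mathfrak u)y^{-1}$ with $\gamma'\equiv\gamma\bmod\fg_{1/2}$.

The elements $\gamma$ and $\gamma'$ have the same characteristic polynomial, and its distinct roots remain distinct modulo $\varpi$. So the projectors $p_j$ and $p'_j$ onto their generalized eigenspaces are the values at $\gamma$ and $\gamma'$ of one polynomial with integral coefficients. Hence $p_j'\equiv p_j\bmod\fg_{1/2}$, and $h=\sum_jp'_jp_j$ lies in $J$. The flag of $h^{-1}yBy^{-1}h$ is compatible with the decomposition $V=\bigoplus_jV_j$, and its graded pieces have the same sites as those of $B$. Thus it is the image of the flag of $B$ under some $g\in K^\circ$, and $y\in JgB$.

\smallskip
\emph{Step 2: $a=0$.} We now have $x\in HugB$. So $u_g=x'b$ with $x'\in g^{-1}Hx\subseteq\Pi^aK$ and $b\in B$. It follows that $b\in\fg_{-a/f-\delta}$ and $b^{-1}\in\fg_{a/f-2\delta}$. The valuations of the $3f$ diagonal entries of $b$ are therefore integers in an interval of length $3\delta<1$, so they are equal. Their sum is $-3a$, since $\det u_g=1$. Hence $a=0$, and the diagonal entries of $b$ are units.

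\smallskip
\emph{Step 3: admissibility.} Let $v_1,\dots,v_{3f}$ be eigenvectors of $\bfT$, in the order given by $B$. Split the matrix of $g^{-1}Yg$ in this basis as $Y'+Y''$, where $Y'$ consists of the entries which have negative valuation as endomorphisms. An entry from $V_j$ to $V_{j-ms}$ has valuation in $-s/d+\bZ_{\geq0}$. So $Y''\in\fg_{1-\delta}$, and $\bar g\xi_B$ is admissible for $B$ if and only if $Y'\in\mathfrak u$. Moreover,
\[
1+Y'=(1-Y''u_g^{-1})u_g=x''b\qquad\text{with }x''\in K_{0+}x'.
\]

Suppose that the first $i-1$ columns of $Y'$ are strictly upper triangular. Then $1+Y'$ preserves $E=\langle v_1,\dots,v_{i-1}\rangle$. So does $x''$, which thus acts isometrically on $V/E$. As $bv_i$ is a unit multiple of $v_i$ modulo $E$, the image of $(1+Y')v_i$ in $V/E$ has the same valuation as $v_i$. By the definition of $Y'$, this forces $Y'v_i\in E$.

By induction $Y'\in\mathfrak u$, and so $x''\in B\cap K$. Therefore $\bar x\xi_B=\bar g\xi_B$, and this state is admissible. Finally, $JgB$ depends only on $\bar g\xi_B$, because $K_1\subseteq J$. Hence so does $K\cap uJgB=Hx(B\cap K)$.
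\end{proof}

Put $\caM_B=e_\psi\Lambda[\Gamma]e_\theta e_{\bU_B}$. It is the direct sum of the subspaces $\caM_{B,\xi}$ of elements supported on $\{x\colon\bar x\xi_B=\xi\}$. By Lemma \ref{lm:support}, the space $\caM_{B,\xi}$ has dimension at most one, and it is zero unless $\xi$ is admissible for $B$. For $g\in K^\circ$ put $[g,B]=e_\psi ge_\theta e_{\bU_B}$. This element depends only on the images under $g$ of the flags of $B$ in the spaces $V_j$.

\begin{lm}\label{lm:step}
Let $g\in K^\circ$.
\begin{itemize}
\item[(i)] If $u_g\in U_B$, then $[g,B]\neq0$.
\item[(ii)] Let $B'$ be adjacent to $B$, and let $U_\alpha$ be the root subgroup contained in $B$ but not in $B'$. If $u_g\in U_B\cap U_{B'}$, then the component of $[g,B]e_{\bU_{B'}}$ in $\caM_{B',\bar g\xi_{B'}}$ is
\[
(U_\alpha\cap K:U_\alpha\cap J)^{-1}\,[g,B'].
\]
\end{itemize}
\end{lm}

\begin{proof}
(i) Let $h=uh_0u^{-1}\in H\cap gBg^{-1}$. The elements $g^{-1}hg$ and $g^{-1}h_0g$ are conjugate under $u_g$. So they lie in $B\cap K_{0+}$ and have the same diagonal part. Hence $\lambda(g^{-1}hg)=\lambda(h_0)$, and $g$ is relevant.

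(ii) The element $[g,B]e_{\bU_{B'}}$ is the average of $e_\psi gv\,e_\theta e_{\bU_{B'}}$ over $v\in U_\alpha\cap K$. The group $U_\alpha$ normalizes $U_B\cap U_{B'}$, so $u^{-1}gv=gu_g^{-1}v\in gvU_{B'}$.

If $v\in J$, this gives $gv\in hg(U_{B'}\cap K)$ with $h=ugvg^{-1}u^{-1}\in H$. As $\lambda(v)=0$, we have $\psi_n(h)=1$, and the corresponding term is $[g,B']$. Conversely, suppose that $gv\in HgB'$. Then $gv\in Ju^{-1}gB'=JgB'$, so $v\in JB'$. Since $v$ lies in the unipotent group opposite to $B'$, the Iwahori decomposition of $J$ gives $v\in J$. By Lemma \ref{lm:support}, no other double coset contributes to the component.
\end{proof}

\begin{prop}\label{prop:mult}
We have $\dim H_c^*(S_{\bfT,\bfU})_{\psi\otimes\theta}=1$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lm:shintani} with $\bA=\bH\times\bT$, $\bX=1\times\bU_{B_*}$ and $\chi=\psi\otimes\theta^{-1}$. It shows that the required dimension is the value at $0$ of the trace of
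\[
\caM_{B_*}\to\caM_{B_*},\qquad\varphi\mapsto F(\varphi)\,e_{\bU_{B_*}}.
\]
The map $F$ sends $\caM_{B_*,\xi}$ to $\caM_{FB_*,F\xi}$. By \eqref{eq:braid}, right multiplication by $e_{\bU_{B_*}}$ on $\caM_{FB_*}$ is the composite of the right multiplications $e_{\bU_{B'}}\colon\caM_B\to\caM_{B'}$ along the minimal gallery $\mathcal C$. Such a map has a non-zero component $\caM_{B,\xi}\to\caM_{B',\xi'}$ only if both states are admissible and $(\xi,\xi')=(\bar x\xi_B,\bar x\xi_{B'})$ for some $x\in K$. This means that $(\xi,\xi')$ is a path along $(B,B')$. So only the path of Lemma \ref{lm:closed} contributes to the trace.

For each term $(B,\xi)$ of this path, choose $g\in K^\circ$ carrying the flags of $B$ to the given integral lifts of $\xi$. These lifts are admissible over $k_n$, which says that $u_g\in U_B$. So $[g,B]$ spans $\caM_{B,\xi}$. The map $F$ carries the last of these generators to the first. For two consecutive terms, the integral flags either agree, or differ in one component and do so modulo $\varpi$. Hence one element $g$ serves for both. By Lemma \ref{lm:step}(ii), each generator is sent to a fixed power of $q^n$ times the next one. The trace is therefore a fixed power of $q^n$, and its value at $0$ is $1$.
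\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(i)]
The character $\theta$ factors through level $2$. By Corollary \ref{cor:flat}, $R^\flat_\bfT(\theta)$ is inflated from $K^F/K_{1+}^F$. By Lemma \ref{lm:deep}, the multiplicity of $\psi$ in it is $0$. Its multiplicity in $R_{\bfT,\bfU}(\theta)$ is $1$ by Proposition \ref{prop:mult}. So $R_{\bfT,\bfU}(\theta)\neq R^\flat_\bfT(\theta)$, and Corollary \ref{cor:flat} gives the strict inequality.
\end{proof}

Since $\bfT$ also belongs to a Garside pair, this shows that $R_{\bfT,\bfU}(\theta)$ depends both on $\bfU$ and on $r$.

\subsection{Passage to the split group}

\begin{proof}[Proof of Theorem \ref{thm:C}(ii)]
We write $k'=\bF_q(\!(t)\!)$ for the field in the statement, and apply the above construction to $k=\bF_q(\!(\varpi)\!)$ with $\varpi=t^f$ and $r=3$. Put $S=S_{\bfT,\bfU}$. The extension $k'/k$ is cyclic of degree $f$ prime to $p$. Its Galois group is generated by $\tau\colon t\mapsto\zeta t$, where $\zeta\in\bF_q^\times$ has order $f$. Over $k'$ the group $\bfG$ splits, $\bx$ is hyperspecial and $\bfT$ is still elliptic.

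We mark objects over $k'$ with a prime and keep the normalization of the valuation. Let $\bG'=K'/K'_{2+}$, which is the quotient of level $2f+1$. Let $S'\subseteq\bG'$ be the scheme attached to the base change of $(\bfT,\bfU)$. Then $\tau$ acts on $S'$, with $S'^\tau=S$.

Put $H'=uJ'u^{-1}$. The groups $H'/uK'_{1+}u^{-1}$ and $(\bfT'\cap K'_{0+})/(\bfT'\cap K'_{1+})$ are abelian, and their $F$-fixed points are $p$-groups. Hence $\psi$ and $\theta$ extend, through these quotients, to $\tau$-invariant characters $\psi'$ and $\theta'$. We take $\theta'$ to be trivial on $C=\bT_{\rm red}^F\cong\bF_{q^{3f}}^\times$. Put
\[
E=H^*_c(S')_{\psi'\otimes\theta'}.
\]
We will show that $\tr(\tau,E)=1$. As the order of $\tau$ is a power of $d$, this gives $\dim E\equiv1\bmod d$, so $\dim E\neq0$. By Lemma \ref{lm:level}, the multiplicity of $\psi'$ is the same at all higher levels. The character $\theta'$ is trivial on $K'_{1+}$ while $\psi'$ is not, so the proof of part (i) then applies.

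Consider the $p$-group $P'=\bH'^F\times(\bT'^1)^F$. Its group of $\tau$-fixed points is $P=\bH^F\times(\bT^1)^F$. By the Jordan decomposition and the Schur--Zassenhaus theorem, the map
\[
P'\times P\to P'\tau,\qquad(b',b)\mapsto b'b\tau b'^{-1},
\]
is surjective with fibers of cardinality $|P|$. We also use the fixed point formula \cite[Thm.~3.2]{DL76}: if $s$ and $b$ are commuting automorphisms of $Z$, of order prime to $p$ and a power of $p$ respectively, then $\tr(sb,H^*_c(Z))=\tr(b,H_c^*(Z^s))$. Together these give
\[
\tr(\tau,E)=\frac1{|C|\,|P|}\sum_{c\in C}\sum_{b\in P}(\psi\otimes\theta)(b)^{-1}\tr\big(b,H_c^*(S'^{\tau c})\big).
\]

The scheme $S'^{\tau c}=\{x\in S'\colon\tau(x)c=x\}$ is empty unless $c^f=1$, that is, unless $c$ is a scalar $\zeta^a$ with $0\leq a<f$. In that case it equals $(t^{-1}\Pi)^aS$, since $t^{-1}\Pi\in K'^F$. The element $\Pi$ commutes with $u$ and so normalizes $H$. Put $\psi^a(h)=\psi(\Pi^ah\Pi^{-a})$. Non-trivial elements of $C$ have no fixed points on $S$, so a second application of the fixed point formula gives
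\[
\tr(\tau,E)=\sum_{a=0}^{f-1}\dim H_c^*(S)_{\psi^a\otimes\theta}.
\]
The term with $a=0$ is $1$ by Proposition \ref{prop:mult}. For $a\neq0$, no element of $\Pi^aK$ is relevant, by Lemma \ref{lm:support}. This means that $e_{\psi^a}\Lambda[\Gamma]e_\theta e_{\bU_{B_*}}=0$, so the corresponding term vanishes by Lemma \ref{lm:shintani}.
\end{proof}

\end{document}
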